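# Consistency, Robustness, and Smoothness in Arbitrary Stochastic Markets: From One-Max Search to Combinatorial Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller allocates items irrevocably to buyers whose values lie in $[1,\theta]$. With one item this is one-max search. With many items it includes multi-unit search, edge-weighted bipartite matching and XOS combinatorial allocation. Without predictions, a factor of order $\ln\theta$ must be lost. We determine how much of this loss predictions can remove when the input is an arbitrary stochastic process, predictions estimate conditional expectations, and the benchmark is the Bayes-optimal online seller.

One continually revised number per item reduces the loss to $O(\ln\ln\theta)$, regardless of the correlations and of the number of items and buyers. Predictions of order $k$, which forecast the predictions of lower order, reduce it to $O(\ln^{(k+1)}\theta+k)$. The same algorithm keeps an $O(\ln\theta)$ worst-case guarantee and degrades smoothly with the prediction error. For each fixed order we prove a matching lower bound, which holds even if entire conditional distributions are predicted. For search and matching we also obtain the leading constants: the Pareto front of robustness $r$ and consistency $c$ is
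$$r\ln\theta+c\,\ln^{(k+1)}\theta=1+o(1).$$

## 1 Introduction

Online algorithms with predictions are usually judged on three counts [17]. They should do well when the prediction is right (*consistency*), keep a worst-case guarantee when it is wrong (*robustness*), and pass gradually from one regime to the other (*smoothness*). In *one-max search*, a trader must accept one of a sequence of prices in $[1,\theta]$. Benomar, Croissant, Perchet and Angelopoulos [4] showed that a deterministic trader with a prediction of the highest price can be both Pareto-optimal and smooth.

Their analysis calls a prediction right when it equals the realised maximum. In a random market no predictor can meet this standard. Even perfect regression only returns a conditional expectation, which may be far from the realised value. The hindsight optimum is also out of reach, so the natural competitor is the best *online* seller who knows the law of the market. The authors of [4] took a first step by averaging their bound over the joint law of price and prediction. They identified the reconciliation of worst-case and stochastic analysis, and the passage to several units, as the challenges ahead.

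For a single item, AmaniHamedani et al. [2] recently showed that conditional expectations can boost a competitive algorithm towards the online optimum. Their method rests on one number, the highest price, which dominates every offer. With many items no such number is available, because buyers substitute one item for another. Even for one item, their work does not say whether the information could be used better. This leads to our question: *in an arbitrary stochastic market with any number of items, how close can predictions bring a robust seller to the Bayes-optimal one?*

### 1.1 Main contributions

The answer is that each order of prediction takes one more logarithm of the competitive ratio, and can do no more.

Our main algorithm serves XOS buyers under arbitrary correlations, with no knowledge of their law (Theorem 3.1). With one predicted number per item and step, it earns an $\Omega(1/\ln\ln\theta)$ fraction of the Bayes-optimal value. With $k$ numbers it earns an $\Omega(1/(\ln^{(k+1)}\theta+k))$ fraction. It is $\Omega(1/\ln\theta)$-robust, and smooth in both the multiplicative and the additive error. None of these bounds depends on the number of items or buyers. The new ingredient is an online marking procedure. It discards the bids for which a buyer has many alternatives, and leaves an instance in which one affordable number per item dominates all bids.

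For unit-demand buyers, that is, for edge-weighted matching without free disposal, we sharpen the loss to $\ln^{(k+1)}\theta+12$ (Theorem 3.3). At most $\log^*\theta$ orders then give a constant fraction of the Bayes-optimal value.

We prove that this hierarchy is optimal, whatever is predicted (Theorem 4.1). For every fixed $k$, this settles the asymptotic Pareto front for one-max search, multi-unit search and matching. It also shows that a constant ratio needs $\log^*\theta-O(1)$ orders. The proof uses a lifting operation which hides a price sequence in the timing of information.

Finally, we return to the prediction used in [4], the highest price. We determine the asymptotic trade-off between all three criteria, and show that the optimal smoothness exponent is $2$ (Theorem 4.3).

### 1.2 Related work

**Search with predictions.** The competitive analysis of search, including the threshold distribution used below, goes back to El-Yaniv et al. [8]. Pareto-optimality and brittleness were studied in [20, 9, 4], always against the hindsight optimum.

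**Approximating the online optimum.** The closest work is [2]. For one item, it turns an algorithm that loses a factor $K$ into one that loses $1+\ln K$ against the online optimum, by applying a random threshold to the ratio between the price and a dominating martingale. It then shrinks the martingale multiplicatively and repeats. Thus the iterated-logarithm *upper* bound for one item with exact predictions follows from [2], and we use both of these ideas. The guarantees for many items and all the lower bounds are, to our knowledge, new. Earlier relatives of the method are Jamshidian's multiplicative duality [14] and the nested expansion of Chen and Goldberg [6].

**Online allocation.** Constant ratios are known for independent buyers [11, 19] and for structured correlations [3, 15]. For general correlations, Cetin, Chen and Goldberg [5] obtain additive guarantees on sparse instances from a simulator. Kesselheim et al. [16] use posterior expectations to compete with the hindsight optimum. Independent random prices per item appear in the prediction-free algorithms of Ma and Simchi-Levi [18]. Our analysis of them uses the item-removal argument for Ranking [7]. The marking procedure was suggested by the greedy algorithm with free disposal [10].

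**Iterated predictions.** The hierarchy of conditional laws in our lower bound is that of Aldous [1] and of Hoover and Keisler [13]. Its base case is a classical martingale example of the kind used by Hill and Kertz [12].

## 2 Preliminaries

A seller owns $m$ items and knows $\theta$. At step $t\in[n]$, a buyer reveals a finite non-empty set $\mathcal A_t$ of *clauses* $a\in(\{0\}\cup[1,\theta])^m$. These define the XOS valuation
$$v_t(S)=\max_{a\in\mathcal A_t}\sum_{i\in S}a_i .$$
The seller irrevocably gives the buyer a set $S_t$ of unsold items, and its total payoff is $\sum_t v_t(S_t)$. We write $\mathsf{OFF}$ for the best payoff in hindsight.

Buyers are *unit-demand* if each clause has at most one non-zero entry. This is edge-weighted bipartite matching. Identical items give multi-unit search. The case $m=1$ is one-max search, with prices $P_t$ and highest price $P^*$. In search, an unsold unit is worth $1$. Our upper bounds cover this by appending buyers of value $1$, and our lower bounds allow for it.

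**Markets.** A *market* is a finite probability space, all of whose outcomes have positive probability, with a filtration $(\mathcal F_t)$ to which $(\mathcal A_t)$ is adapted. The filtration may contain side information. We write $\mathsf{OPT}$ for the largest expected payoff of a policy whose decision $S_t$ is $\mathcal F_t$-measurable. An algorithm does not know the market. It sees only the buyers and the predictions, and its coins are independent of the market.

**Predictions.** A *target of order $1$* is a non-negative function of the whole input sequence. A *target of order $j$* may also depend on all the predictions of order less than $j$. A target can therefore be evaluated once the sequence has ended, and can serve as a regression label.

An *order-$k$ algorithm* names a family of targets of order at most $k$. For each target $Z$, it receives an $\mathcal F_t$-measurable prediction $Y_t\ge0$ before acting at step $t$. The ideal prediction is
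$$M_t=\mathbb E[Z\mid\mathcal F_t].$$
Following [4], we measure the error by $\min\{Y_t/M_t,\,M_t/Y_t\}$, with $0/0=1$. We let $\mathcal E\in[0,1]$ be its minimum over targets, steps and outcomes. Predictions are *exact* if $\mathcal E=1$.

**Performance.** The consistency and robustness of an algorithm are
$$c=\inf_{\substack{\text{markets,}\\ \text{exact predictions}}}\frac{\mathbb E[\mathsf{ALG}]}{\mathsf{OPT}},\qquad r=\inf_{\substack{\text{input sequences,}\\ \text{arbitrary predictions}}}\frac{\mathbb E[\mathsf{ALG}]}{\mathsf{OFF}}.$$
In the second ratio the expectation is over the coins only. On deterministic markets, exact predictions are the true values and $\mathsf{OPT}=\mathsf{OFF}$, as in the usual definition of consistency.

We write $\ln^{(k)}$ for the $k$-fold logarithm, and $\log^*\theta$ for the least $k$ with $\ln^{(k)}\theta\le1$. An order $k\ge0$ is *admissible* if $\ln^{(k+1)}\theta\ge3$.

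## 3 Robust and Smooth Algorithms

We look for one target per item with two properties. Its prediction should dominate the current bids for that item, and the sum of all targets should not be much larger than what the seller can earn.

The highest bid on each item has only the first property: a single unit-demand buyer can make all $m$ of these equal to $\theta$. Optimal dual prices have only the second. But a buyer with many equally good alternatives can be served at random, with little risk of conflict. So we let each buyer mark a limited number of alternatives, and discard the bids that remain unmarked.

Fix an admissible $k$ and set
$$L_0=\lfloor\log_2\theta\rfloor+1,\qquad L_{j+1}=\lceil4\log_2L_j\rceil,\qquad D_j=\begin{cases}8L_j& j\in\{0,k\},\\ L_j^3&0<j<k.\end{cases}$$

**Algorithm $\mathsf{Mark}_k$.** There is a *slot* $(j,i,\ell)$ for each round $0\le j\le k$, item $i$ and $\ell\in[L_j]$. All slots start unmarked, and marks are permanent. Put $Y^0_{t,i}=\theta$. For $j\geq1$, let $Y^j_{t,i}$ be the prediction of the target $Z^j_i$ defined below.

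When buyer $t$ arrives, set $\mathcal A^0_t=\mathcal A_t$ and perform the following steps for $j=0,\dots,k$. Ties are broken by a fixed rule.

1. The *class* of a positive entry $a_i$ of a clause in $\mathcal A^j_t$ is the least $\ell\in[L_j]$ with $a_i>2^{-\ell}Y^j_{t,i}$. If there is none, the entry is *small*. An entry of class $\ell$ is *open* while the slot $(j,i,\ell)$ is unmarked.
2. Repeat $D_j$ times: choose a clause of $\mathcal A^j_t$ whose open entries have the largest sum, record these entries as a *proposal*, and mark their slots. The value of a proposal is the sum of its entries. Let $g^j_t$ be the mean value of the $D_j$ proposals.
3. Form $\mathcal A^{j+1}_t$ by setting to zero every entry that is still open.

Finally, choose a round attaining $g_t:=\max_jg^j_t$, draw one of its proposals uniformly at random, and give the buyer the unsold items in it.

**Targets.** Let $Z^0_i=\theta$ and $Z^{j+1}_i=\phi^j_iZ^j_i$, where
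$$\phi^j_i=\max\{2^{1-\ell}:\ (j,i,\ell)\text{ is marked after the last buyer}\}.$$
If no such slot is marked, put $\phi^0_i=0$, and $\phi^j_i=2^{-L_j}$ for $j\ge1$. The marks do not depend on the coins, so $Z^j_i$ is a target of order $j$. In one-max search, $Z^1$ is just $P^*$ rounded up by a factor less than $2$.

### 3.1 Multiplicative error

**Theorem 3.1.** *Let $k\ge1$ be admissible. For XOS buyers, $\mathsf{Mark}_k$ has robustness at least $1/(50\ln\theta)$. In every market it satisfies*
$$\mathbb E[\mathsf{Mark}_k]\ \ge\ \frac{\mathcal E^2}{400\ln^{(k+1)}\theta+2k}\,\mathsf{OPT}.$$

The algorithm does not know $\mathcal E$. The exponent of $\mathcal E$ does not grow with $k$, although each round builds on the imperfect predictions of the earlier ones. At the largest admissible order, the loss with exact predictions is $O(\log^*\theta)$.

### 3.2 Additive error

With many items, a few predictions may be very poor. The next bound charges them only for their size. With $M^j_{t,i}=\mathbb E[Z^j_i\mid\mathcal F_t]$, let
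$$\eta=\sum_{j=1}^k\sum_{i=1}^m\mathbb E\Big[\max_t|Y^j_{t,i}-M^j_{t,i}|\Big].$$

**Theorem 3.2.** *Under the assumptions of Theorem 3.1,*
$$\mathbb E[\mathsf{Mark}_k]\ \ge\ \frac{\mathsf{OPT}-3\eta}{400\ln^{(k+1)}\theta+2k}.$$

### 3.3 Unit-demand buyers

Constant factors lost in the early rounds end up inside a logarithm. Only the last round affects the leading constant. For unit-demand buyers we replace that round by a greedy rule with an independent random threshold for each item.

**Theorem 3.3.** *Let $k\ge1$ be admissible and $\lambda\in[0,1]$. For unit-demand buyers there is an order-$k$ algorithm, with $k$ targets per item, whose robustness is at least $(1-\lambda)/(2+\ln\theta)$. In every market it satisfies*
$$\mathbb E[\mathsf{ALG}]\ \ge\ \frac{\lambda\,\mathcal E^2}{\ln^{(k+1)}\theta+12}\,\mathsf{OPT}.$$

The largest admissible order is at most $\log^*\theta$ and has $\ln^{(k+1)}\theta<e^3$. With $\lambda=1$, it gives consistency at least $1/33$ for matching under arbitrary correlations.

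## 4 Pareto-Optimality

### 4.1 Arbitrary predictions of order $k$

One might hope to do better with richer predictions. An order-$1$ algorithm can name every function of the input as a target, and so learn the full conditional law of the future at each step. An order-$2$ algorithm can also learn the conditional law of the future evolution of these laws. The next theorem covers all such algorithms.

**Theorem 4.1.** *Consider a randomised order-$k$ algorithm for one-max search, with any family of targets, robustness $r$ and consistency $c$.*

*(a) For fixed $k\ge1$ and $\theta\to\infty$, uniformly over such algorithms,*
$$r\ln\theta+c\,\ln^{(k+1)}\theta\le1+o(1).$$

*(b) There is an absolute constant $C$ such that $c\le7/\ln^{(k+1)}\theta$ whenever $\ln^{(k+1)}\theta\ge C$.*

The obstacle is that a conditional law describes what may happen, but not when it will become known. The hard markets use side information which reveals the peak of a price rise sometimes in advance and sometimes too late.

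**Corollary 4.2.** *Fix $k\ge1$. For one-max search, multi-unit search and edge-weighted matching, the pairs $(r\ln\theta,\ c\ln^{(k+1)}\theta)$ that order-$k$ algorithms can guarantee as $\theta\to\infty$ form the triangle*
$$\{(x,y)\in\mathbb R_+^2:\ x+y\le1\}.$$
*Constant consistency requires order $\log^*\theta-O(1)$, and order $\log^*\theta$ suffices. For XOS buyers and fixed $k$, the optimal consistency is $\Theta(1/\ln^{(k+1)}\theta)$.*

*Proof.* Theorems 3.1 and 3.3 give the algorithms. One-max search is a special case of matching and of XOS allocation, so Theorem 4.1 applies to both. For search with $m$ units, repeat every price and prediction $m$ times, and follow the sale of a uniformly random unit. This gives a one-max algorithm of the same order whose robustness and consistency are no smaller. ∎

### 4.2 Predicting the highest price

For the target $P^*$, all three criteria can be settled together. Here the hard markets use no side information.

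**Theorem 4.3.** *Consider one-max algorithms whose only target is $P^*$.*

*(a) For every $\theta>1$ and $\lambda\in[0,1]$, one such algorithm has robustness at least $(1-\lambda)/(1+\ln\theta)$ and satisfies, in every market,*
$$\mathbb E[\mathsf{ALG}]\ \ge\ \frac{\lambda\,\mathcal E^2}{2+\ln(1+\ln\theta)}\,\mathsf{OPT}.$$

*(b) Let $\mathcal E_0=\mathcal E_0(\theta)\in(0,1]$ satisfy $\ln(1/\mathcal E_0)=o(\ln\ln\theta)$. Suppose that an algorithm has robustness $r$ and earns at least $c_0\,\mathsf{OPT}$ in expectation whenever $\mathcal E\ge\mathcal E_0$. Then*
$$r\ln\theta+c_0\,\mathcal E_0^{-2}\ln\ln\theta\le1+o(1).$$

So a single algorithm is asymptotically optimal at every error level in this range, even among algorithms that are told the error level.

## 5 Conclusion

In arbitrary stochastic markets, each order of prediction replaces the loss against the Bayes-optimal seller by its logarithm. This holds for combinatorial allocation as it does for one item. In the worst case over markets, one number per item and order is asymptotically as useful as the full conditional laws.

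The results are sharp as $\theta\to\infty$. We have not optimised the constants for moderate $\theta$, nor studied how much data is needed to learn the targets. Three questions remain open: the leading constant for XOS buyers, the need for the term $2k$ in Theorem 3.1, and the extension to subadditive buyers and matroid constraints.

# Appendices

## A Organisation and Notation

Appendix B proves the results of Section 3, and Appendix C those of Section 4. No result from the references is assumed.

We abbreviate $\Lambda_j=\ln^{(j)}\theta$. Bounds involving $\mathcal E$ are trivial when $\mathcal E=0$, so in their proofs we assume $\mathcal E>0$.

We use the following fact repeatedly. Let $Z_1,\dots,Z_m\ge0$ be random variables and let $(S_t)$ be an adapted policy. The sets $S_t$ are disjoint and $\mathcal F_t$-measurable, so
$$\mathbb E\sum_t\sum_{i\in S_t}\mathbb E[Z_i\mid\mathcal F_t]=\mathbb E\sum_t\sum_{i\in S_t}Z_i\le\mathbb E\sum_iZ_i.\tag{1}$$

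## B Proofs of Section 3

### B.1 Analysis of the marking procedure

In this subsection $k\ge0$ is any admissible order. The definitions of $\mathcal A^j_t$, $Z^j_i$ and $M^j_{t,i}$ make sense up to $j=k+1$. Let $v^j_t$ be the valuation defined by $\mathcal A^j_t$, and put
$$G=\mathbb E\sum_tg_t,\qquad B_j=\mathbb E\sum_iZ^j_i .$$

**Lemma B.1 (parameters).** *We have $\Lambda_{j+1}\le L_j\le12\Lambda_{j+1}$ for $j\le k$, and $2^{L_{j+1}}\ge2D_j+1$ for $j<k$. Moreover, $\sum_{j=0}^kL_j/D_j\le1/2$.*

*Proof.* The bounds on $L_0$ are immediate. If they hold for some $j<k$, then
$$\Lambda_{j+2}\le L_{j+1}\le1+5.8\ln(12\Lambda_{j+1})\le16+5.8\Lambda_{j+2}\le12\Lambda_{j+2},$$
because $\Lambda_{j+2}\ge3$.

For $j<k$ we have $L_j\ge\Lambda_k\ge e^3>20$. Hence $2^{L_{j+1}}\ge L_j^4\ge2D_j+1$, and also $L_{j+1}<L_j$. The integers $L_1,\dots,L_{k-1}$ are therefore distinct, and
$$\sum_{j}L_j/D_j\le\tfrac18+\tfrac18+\sum_{x\ge20}x^{-2}<\tfrac12.\qquad∎$$

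**Lemma B.2 (payoff).** *For every input and all predictions, the expected payoff of $\mathsf{Mark}_k$ over its coins is at least $\frac12\sum_tg_t$.*

*Proof.* The proposals, and the round chosen for each buyer, do not depend on the coins. Each slot is used by at most one proposal. So item $i$ occurs in at most $L_j$ proposals of round $j$, each of which is drawn with probability at most $1/D_j$.

By Lemma B.1, item $i$ is sold before step $t$ with probability at most $1/2$. This event is independent of the draw at step $t$. Every proposal consists of entries of a single original clause, so buyer $t$ contributes at least $g_t/2$ in expectation. ∎

**Lemma B.3 (discarded bids).** *For all $t$, $S$ and $j\le k$, we have $v^j_t(S)\le g^j_t+v^{j+1}_t(S)$. For unit-demand buyers, we also have $v_t(S)\le g_t+v^{k+1}_t(S)$.*

*Proof.* Fix a clause of $\mathcal A^j_t$. The entries removed from it were open whenever buyer $t$ chose a proposal in round $j$. Their sum is thus at most the value of each such proposal, and so at most $g^j_t$. A unit-demand clause loses its only entry in at most one round. ∎

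**Lemma B.4 (domination).** *Every $a\in\mathcal A^1_t$ satisfies $a_i\le Z^1_i$. For $1\le j\le k+1$, every $a\in\mathcal A^j_t$ satisfies $a_i\le M^j_{t,i}/\mathcal E$.*

*Proof.* No entry is small in round $0$, since $2^{-L_0}\theta<1$. A positive entry that survives this round therefore has a class $\ell$ whose slot is marked. Thus $a_i\le2^{1-\ell}\theta\le Z^1_i$. As $\mathcal A^1_t$ is $\mathcal F_t$-measurable, it follows that $a_i\le M^1_{t,i}$.

Assume the second claim for some $1\le j\le k$. Fix an atom of $\mathcal F_t$ and a positive entry $a_i$ that survives round $j$. There are three cases.

* *The entry is small.* Then $a_i\le2^{-L_j}Y^j_{t,i}\le2^{-L_j}M^j_{t,i}/\mathcal E$, and $\phi^j_i\ge2^{-L_j}$ always holds.
* *It has class $\ell\ge2$.* Minimality of $\ell$ gives $a_i\le2^{1-\ell}Y^j_{t,i}\le2^{1-\ell}M^j_{t,i}/\mathcal E$. Its slot is marked by step $t$, so $\phi^j_i\ge2^{1-\ell}$ on the whole atom.
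* *It has class $1$.* Then $\phi^j_i=1$ on the whole atom, and $a_i\le M^j_{t,i}/\mathcal E$ by induction.

In each case,
$$a_i\le\mathbb E[\phi^j_iZ^j_i\mid\mathcal F_t]/\mathcal E=M^{j+1}_{t,i}/\mathcal E.\qquad∎$$

**Lemma B.5 (size of the targets).** *For every input, $\sum_iZ^1_i\le2D_0\sum_tg^0_t$. For $0\le j\le k$, we have $B_{j+1}\le(2D_j+1)G/\mathcal E$.*

*Proof.* The entry that marks the slot $(0,i,\ell)$ exceeds $2^{-\ell}\theta$, and the proposals of round $0$ have total value $D_0\sum_tg^0_t$. This proves the first claim and the case $j=0$.

For $j\ge1$, let $\chi_{t,i,\ell}$ indicate that the slot $(j,i,\ell)$ becomes marked at step $t$. It is $\mathcal F_t$-measurable, and
$$\phi^j_i\le2^{-L_j}+\sum_{t,\ell}2^{1-\ell}\chi_{t,i,\ell}.$$
Multiplying by $Z^j_i$, summing over $i$ and conditioning on $\mathcal F_t$ gives
$$B_{j+1}\le2^{-L_j}B_j+\mathbb E\sum_{t,i,\ell}2^{1-\ell}\chi_{t,i,\ell}M^j_{t,i}.\tag{2}$$
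The entry that marks the slot exceeds $2^{-\ell}Y^j_{t,i}$. Hence
$$\mathbb E\sum_{t,i,\ell}2^{1-\ell}\chi_{t,i,\ell}Y^j_{t,i}\le2D_jG.\tag{3}$$
So the second term of (2) is at most $2D_jG/\mathcal E$. By induction and Lemma B.1, the first is at most $G/\mathcal E$. ∎

### B.2 Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* For robustness, apply Lemma B.3 with $j=0$, and then the first claims of Lemmas B.4 and B.5. For every input,
$$\mathsf{OFF}\le\sum_tg^0_t+\sum_iZ^1_i\le(1+16L_0)\sum_tg_t.$$
By Lemma B.2 the robustness is at least $1/(2+32L_0)$. This is at least $1/(50\ln\theta)$, because $\ln\theta>20$.

Now apply Lemma B.3 in every round to the decisions of an optimal policy. Bound the surviving entries by Lemma B.4, and use (1) and Lemma B.5. We obtain
$$\mathsf{OPT}\le(k+1)G+B_{k+1}/\mathcal E\le(k+2+16L_k)\,G/\mathcal E^2 .$$
Finally, $G\le2\,\mathbb E[\mathsf{Mark}_k]$ and $32L_k+4\le400\Lambda_{k+1}$. ∎

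*Proof of Theorem 3.2.* Put $\Delta^j_{t,i}=|Y^j_{t,i}-M^j_{t,i}|$ and $\eta_j=\sum_i\mathbb E\max_t\Delta^j_{t,i}$.

In the proof of Lemma B.4, use $Y\le M+\Delta$ in place of $Y\le M/\mathcal E$. The same three cases show that every $a\in\mathcal A^{k+1}_t$ satisfies
$$a_i\le M^{k+1}_{t,i}+\sum_{j=1}^k\Delta^j_{t,i}.$$
Each item is sold at most once, so $\mathsf{OPT}\le(k+1)G+B_{k+1}+\eta$.

Each slot is marked at most once, so $\sum_{t,\ell}2^{1-\ell}\chi_{t,i,\ell}\le2$. Thus (2) and (3) give
$$B_{j+1}\le2^{-L_j}B_j+2D_jG+2\eta_j.$$
Starting from $B_1\le2D_0G$, induction yields $B_{k+1}\le(2D_k+1)G+2\eta$. Therefore $\mathsf{OPT}-3\eta\le(k+2+16L_k)G$, and we conclude as before. ∎

### B.3 Random thresholds

For $K>1$, put $\kappa=1+\ln K$. Let $\nu_K$ be the probability measure with mass $1/\kappa$ at $1/K$ and density $1/(\kappa h)$ on $(1/K,1]$. It satisfies
$$\kappa\int_{h\le x}h\,d\nu_K(h)=x\qquad\text{for }x\in[1/K,1].\tag{4}$$

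Given weights $p_{t,i}\ge0$ and predictions $Y_{t,i}$, the rule $\mathsf{Thr}_K$ draws independent thresholds $h_i\sim\nu_K$. Item $i$ is *acceptable* to buyer $t$ if $p_{t,i}>0$ and $p_{t,i}\ge h_iY_{t,i}$. Each buyer receives the heaviest unsold acceptable item, if there is one, with ties broken by index.

**Lemma B.6.** *Let $Z_i\ge0$, $M_{t,i}=\mathbb E[Z_i\mid\mathcal F_t]$ and $B=\mathbb E\sum_iZ_i$. Suppose that $p$ and $Y$ are adapted, and that*
$$\mathcal EM_{t,i}\le Y_{t,i}\le M_{t,i}/\mathcal E,\qquad p_{t,i}\le M_{t,i}/\mathcal E.$$
*Let $T$ be the expected weight earned by $\mathsf{Thr}_K$, and let $\mathsf{OPT}(p)$ be the online optimum for the weights $p$. Then*
$$\mathcal E^2\,\mathsf{OPT}(p)\le(1+\kappa)T+\mathcal EB/K.$$
*The last term can be dropped if every positive $p_{t,i}$ is at least $Y_{t,i}/K$. If $m=1$, the factor $1+\kappa$ can be replaced by $\kappa$.*

*Proof.* Fix an outcome of the market. Let $u_t$ be the weight earned from buyer $t$, averaged over the thresholds. Let $x_{t,i}(h)$ be the probability that $t$ receives $i$, given $h_i=h$. Both are $\mathcal F_t$-measurable. Put
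$$x_i(h)=\sum_tx_{t,i}(h),\qquad W_i=\kappa\int h\,x_i(h)\,d\nu_K(h).$$

Fix $t$ and $i$ with $p:=p_{t,i}>0$, and let $R=\min\{1,p/Y_{t,i}\}$. Run the rule with item $i$ removed, and let $w$ be the weight that buyer $t$ obtains. Let $\pi$ be the probability, over the other thresholds, that $w<p$. Both $R$ and $\pi$ are $\mathcal F_t$-measurable.

*The buyer's side.* At every step, the unsold set of the real run contains that of the run without $i$. Indeed, if the real run sells an item that is unsold in both runs, that item is also the best choice in the smaller set. So buyer $t$ obtains at least $w$ in the real run, and $(1-\pi)p\le u_t$.

*The item's side.* Suppose that $w<p$ and $h_i\le R$. If $i$ is unsold when $t$ arrives, the two runs have agreed so far. Then $i$ is acceptable and heavier than every other unsold acceptable item, so $t$ takes it. Hence $x_i(h)\ge\pi$ for $h\le R$. By (4), $\pi R\le W_i$ if $R\ge1/K$. In all cases, $\pi R\le W_i+1/K$.

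The hypotheses give $p\le RM_{t,i}/\mathcal E$, both when $R<1$ and when $R=1$. Writing $p=(1-\pi)p+\pi p$, we obtain
$$p_{t,i}\le u_t+\mathcal E^{-1}\,\mathbb E\big[Z_i(W_i+1/K)\mid\mathcal F_t\big].$$
This also holds trivially when $p_{t,i}=0$. An optimal policy may be taken to give each buyer at most one item. By (1),
$$\mathsf{OPT}(p)\le T+\mathcal E^{-1}\Big(\mathbb E\sum_iZ_iW_i+B/K\Big).$$

If $x_{t,i}(h)>0$, then $hM_{t,i}\le hY_{t,i}/\mathcal E\le p_{t,i}/\mathcal E$. Consequently
$$\mathbb E\sum_iZ_iW_i=\kappa\,\mathbb E\sum_{t,i}\int hM_{t,i}\,x_{t,i}(h)\,d\nu_K(h)\le\kappa T/\mathcal E.$$
This proves the inequality. The term $1/K$ was needed only when $R<1/K$. For $m=1$ we have $\pi=1$, so the term $u_t$ is not needed. ∎

Let $\mathsf{Base}$ be the prediction-free rule $\mathsf{Thr}_\theta$ with $p_{t,i}=v_t(\{i\})$ and $Y\equiv\theta$. Apply Lemma B.6 to a deterministic market with $Z_i=\theta$. For every unit-demand input, this gives
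$$\mathsf{OFF}\le(2+\ln\theta)\,\mathbb E[\mathsf{Base}],\tag{5}$$
and $1+\ln\theta$ replaces $2+\ln\theta$ when $m=1$.

*Proof of Theorem 3.3.* Use the marks of $\mathsf{Mark}_{k-1}$, whose last round has $D_{k-1}=8L_{k-1}$. Request predictions of its targets $Z^1,\dots,Z^k$. Put $K=16L_{k-1}+1$ and $p_{t,i}=v^k_t(\{i\})$. These weights can be computed online without selling anything.

Lemmas B.3, B.4 and B.5 give, in turn,
$$\mathsf{OPT}\le G+\mathsf{OPT}(p),\qquad p_{t,i}\le M^k_{t,i}/\mathcal E,\qquad \mathcal EB_k/K\le G.$$
Run $\mathsf{Thr}_K$ on $p$ with the predictions $Y^k$. Its true expected payoff is at least $T$, because $p_{t,i}\le v_t(\{i\})$. By Lemmas B.6 and B.2,
$$\mathcal E^2\,\mathsf{OPT}\le2G+(2+\ln K)T\le4\,\mathbb E[\mathsf{Mark}_{k-1}]+(2+\ln K)T.$$

Choose between $\mathsf{Mark}_{k-1}$ and $\mathsf{Thr}_K$ with probabilities proportional to $4$ and $2+\ln K$. This mixture earns at least $\mathcal E^2\mathsf{OPT}/(6+\ln K)$. Since $K\le193\Lambda_k$, we have $6+\ln K\le\Lambda_{k+1}+12$.

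The final algorithm runs this mixture with probability $\lambda$, and $\mathsf{Base}$ otherwise. Its robustness follows from (5). ∎

## C Proofs of Section 4

### C.1 The cost of robustness

**Lemma C.1.** *A one-max algorithm with robustness $r$ satisfies $r\ln\theta\le3$. Moreover, for every $\sigma\in(1,\theta]$ there is an increasing price sequence from $1$ to $\sigma$ with the following property. If an input starts with this sequence, then, whatever the horizon and the predictions, the algorithm sells within it with probability at least $r\ln\sigma-o(1)$. The error term depends only on $\theta$.*

*Proof.* Let $p_i=(1+\delta)^i$ for $0\le i\le N$, with $p_N=\sigma$. Fix the horizon and the predictions on this prefix. Let $x_i$ be the probability of selling at $p_i$, and put $R_i=\sum_{j\le i}x_jp_j$.

All prices after $p_i$ might equal $1$, so robustness gives $R_i+1\ge rp_i$. Hence
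$$R_i/p_i\ge r-\min\{r,1/p_i\}\ge r-\sqrt{r/p_i}.$$
Summation by parts gives
$$\sum_ix_i\ \ge\ \frac{\delta}{1+\delta}\sum_{i<N}\frac{R_i}{p_i}\ \ge\ \frac{r\ln\sigma}{1+\delta}-2\sqrt r .$$
Here we used $N\delta\ge\ln\sigma$ and $\frac{\delta}{1+\delta}\sum_{i\ge0}(1+\delta)^{-i/2}\le2$.

Taking $\sigma=\theta$ and $N\to\infty$ yields $r\ln\theta\le3$. For general $\sigma$, choose $N$ so large that $\delta\le1/\ln\theta$. The loss from $r\ln\sigma$ is then at most $3/\ln\theta+2\sqrt{3/\ln\theta}$. ∎

### C.2 Hiding a market from one more order of predictions

In this subsection prices $X_t$ are non-negative and may vanish. For a filtration $\mathcal H$, let $V(\mathcal H)$ be the best expected price obtained by an $\mathcal H$-stopping time, where never stopping pays $0$.

Call a market *$k$-opaque* if it comes with filtrations $\mathcal G^0\subseteq\dots\subseteq\mathcal G^k\subseteq\mathcal F$ such that:

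1. the prices are adapted to $\mathcal G^0$;
2. for every $j<k$, every $t$ and every $\mathcal G^j_n$-measurable $Z$, the variable $\mathbb E[Z\mid\mathcal F_t]$ is $\mathcal G^{j+1}_t$-measurable.

By induction on $j\le k$, targets of order $j$ are then $\mathcal G^{j-1}_n$-measurable, and their exact predictions are adapted to $\mathcal G^j$. So, once its coins are fixed, an order-$k$ algorithm with exact predictions is a $\mathcal G^k$-stopping time.

Fix an integer $q\ge1$. For an integer $w\ge1$, let
$$\Gamma_w=\{2^{e/q}:e\in\mathbb Z,\ |e|\le qw\}.$$
A market has *size $w$* if it has at most $2qw+1$ steps and its non-zero prices lie in $\Gamma_w$. It then also has every larger size.

**Base market.** Let $I\in\{0,\dots,qw\}$ satisfy $\mathbb P(I\ge t)=2^{-t/q}$. Put $X_t=2^{t/q}\mathbf 1[I\ge t]$ for $0\le t\le qw$. Let $\mathcal G^0$ be the filtration generated by the prices, and let $\mathcal F$ reveal $I$ at the first step. This market is $0$-opaque and has size $w$. Its prices form a $\mathcal G^0$-martingale. With $\gamma_q=q(1-2^{-1/q})$, we get
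$$V(\mathcal G^0)=1,\qquad V(\mathcal F)=\mathbb E\,2^{I/q}=1+\gamma_qw.\tag{6}$$
Note that $\gamma_1=1/2$, and that $\gamma_q$ increases to $\ln2$.

**Lemma C.2 (lifting).** *Let $1/\varepsilon$ be a positive integer. From a $k$-opaque market of size $w$ one can build a $(k+1)$-opaque market of size $400q^4w^42^w/\varepsilon$ whose filtrations satisfy*
$$V(\widetilde{\mathcal F})\ge V(\mathcal F),\qquad V(\widetilde{\mathcal G}^{k+1})\le V(\mathcal G^k)+\varepsilon.$$

*Proof.* **Prices.** Replace step $t$ by a *block* of stages, one for each $v\in\Gamma_w$. Number the stages $s=1,\dots,S$ block by block, and let $t(s)$ and $v_s$ be the block and the value of stage $s$. Thus $S\le9q^2w^2$.

Let $\mu$ be the least power of two with $\mu\ge S2^w/\varepsilon$, and put $b=2\mu-2$. Take independent variables $I_1,\dots,I_S\in\{0,\dots,b\}$, independent of the old market, with $\mathbb P(I_s\ge i)=2^{-i}$. Then $\mathbb E\,2^{I_s}=1+b/2=\mu$. Define
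$$N_s=\prod_{s'\le s}\frac{2^{I_{s'}}}{\mu},\qquad\text{so that }\mathbb EN_s=1.$$
Stage $s$ consists of the steps $(s,i)$ for $0\le i\le b$, with prices
$$\widetilde X_{s,i}=v_sN_{s-1}\,\frac{2^i}{\mu}\,\mathbf 1[I_s\ge i].$$
These prices do not depend on the old market at all.

There are at most $2S\mu$ steps. A non-zero price is $v_s$ times at most $S$ powers of two, each in $[2^{-2\mu},2^{2\mu}]$. So the new market has size $w+2S\mu\le400q^4w^42^w/\varepsilon$.

**Information.** Call stage $s$ *active* if $X_{t(s)}=v_s$. Let $\mathcal R_{s,i}$ be generated by $I_1,\dots,I_{s-1}$ and $\min\{I_s,i\}$. For $\mathcal H\in\{\mathcal G^0,\dots,\mathcal G^k,\mathcal F\}$, let $\mathcal H'_{s,i}$ be generated by
$$\mathcal H_{t(s)},\qquad\mathcal R_{s,i},\qquad I_s\mathbf 1[s\text{ is active}].$$
In words, the peak of a stage is announced in advance exactly when the stage is active. Set
$$\widetilde{\mathcal F}=\mathcal F',\qquad\widetilde{\mathcal G}^0=\mathcal R,\qquad\widetilde{\mathcal G}^{j+1}=(\mathcal G^j)'\quad(0\le j\le k).$$
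These filtrations are nested, and the new prices are adapted to $\mathcal R$.

**Opacity.** Let $U$ be $\mathcal F_n$-measurable, and let $f$ be a function of $I=(I_1,\dots,I_S)$. Each atom of $\mathcal F'_{s,i}$ is the intersection of an atom of $\mathcal F_{t(s)}$ with an event determined by $I$. By independence,
$$\mathbb E[Uf\mid\mathcal F'_{s,i}]=\mathbb E[U\mid\mathcal F_{t(s)}]\cdot\psi,\qquad
\psi=\begin{cases}\mathbb E[f\mid I_1,\dots,I_s]&\text{if $s$ is active},\\ \mathbb E[f\mid\mathcal R_{s,i}]&\text{otherwise}.\end{cases}$$
The variable $\psi$ is $(\mathcal G^0)'_{s,i}$-measurable. Taking $U=1$ verifies condition 2 for the pair $(\widetilde{\mathcal G}^0,\widetilde{\mathcal G}^1)$.

Now let $j<k$. A variable measurable for the terminal $\sigma$-field of $(\mathcal G^j)'$ is a linear combination of products $Uf$ in which $U$ is $\mathcal G^j_n$-measurable. For such $U$, the variable $\mathbb E[U\mid\mathcal F_{t(s)}]$ is $\mathcal G^{j+1}_{t(s)}$-measurable. This verifies condition 2 for the pair $(\widetilde{\mathcal G}^{j+1},\widetilde{\mathcal G}^{j+2})$.

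**The informed seller.** Let $\tau$ be an optimal $\mathcal F$-stopping time. If it stops at a positive price, block $\tau$ has a unique active stage $s$. Stop in this stage at its announced peak $i=I_s$, where the price is $X_\tau N_s$. Each $N_s$ has mean $1$ and is independent of the old market, so the expected payoff is $V(\mathcal F)$.

**The restricted seller.** Let $\mathcal H=\mathcal G^k$, and let $\tau'$ be an $\mathcal H'$-stopping time. We split its payoff according to the type of the stage in which it stops.

Whether stage $s$ is inactive is known at its start. If it is, its prices form a non-negative $\mathcal H'$-martingale starting from $v_sN_{s-1}/\mu$. By optional stopping, sales in stage $s$ while it is inactive contribute at most $2^w/\mu$ in expectation. All inactive stages together contribute at most $S2^w/\mu\le\varepsilon$.

In an active stage $s$, every price is at most $X_{t(s)}N_s$. The event that $s$ is active and $\tau'$ stops in it is determined by the old market and $I_1,\dots,I_s$. On this event we may therefore replace $N_s$ by $N_S$ without changing the expectation. So the active stages contribute at most $\mathbb E[X_\tau N_S]$, where $\tau$ is the block in which $\tau'$ stops.

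For each fixed value of $I$, the variable $\tau$ is an $\mathcal H$-stopping time. By independence,
$$\mathbb E[X_\tau N_S]\le V(\mathcal H)\,\mathbb EN_S=V(\mathcal H).\qquad∎$$

### C.3 Proof of Theorem 4.1

**(a)** Fix $k$, $q$ and $\varepsilon$. Start from the base market of size $w_0$ and lift it $k$ times, so that
$$w_{j+1}=400q^4w_j^42^{w_j}/\varepsilon.$$
By (6) and Lemma C.2, the result is a $k$-opaque market $X$ of size $w_k$ with
$$V(\mathcal F)\ge\gamma_qw_0,\qquad V(\mathcal G^k)\le1+k\varepsilon.$$
As $w_0\to\infty$ we have $\ln w_{j+1}\sim w_j\ln2$, and hence $\ln^{(k)}w_k\sim w_0\ln2$. Choose the largest $w_0$ for which $w_k\le\ln\theta/\ln\ln\theta$. Then $w_0\ln2\sim\Lambda_{k+1}$.

Put $\sigma=\varepsilon\theta2^{-w_k}$, so that $\ln\sigma\sim\ln\theta$. The final market starts with the sequence of Lemma C.1, during which all filtrations are trivial. It continues with the prices $\max\{1,\sigma X_t/\varepsilon\}$, which lie in $[1,\theta]$. This market is still $k$-opaque, and
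$$\mathsf{OPT}\ge\gamma_qw_0\,\sigma/\varepsilon.$$

Exact predictions are deterministic on the prefix. Whether the algorithm sells there thus depends only on its coins. By Lemma C.1, it does so with probability $x\ge r\ln\theta-o(1)$. Otherwise, for fixed coins, it follows a $\mathcal G^k$-stopping time. Therefore
$$\mathbb E[\mathsf{ALG}]\le x\sigma+(1-x)\Big(1+\frac\sigma\varepsilon(1+k\varepsilon)\Big)\le\frac\sigma\varepsilon\big(1-x+(k+1)\varepsilon\big).$$
Comparing with $c\,\mathsf{OPT}$ gives
$$r\ln\theta+\Big(\frac{\gamma_q}{\ln2}-o(1)\Big)c\,\Lambda_{k+1}\le1+(k+1)\varepsilon+o(1).$$
Let $\theta\to\infty$, and then $q\to\infty$ and $\varepsilon\to0$.

**(b)** Take $q=1$ and $w_0=\lfloor\Lambda_{k+1}\rfloor$. Lift the market of size $w_j$ with $\varepsilon=1/w_j$. For all sufficiently large $w$ we have $400w^52^w\le\lfloor e^w\rfloor$. So, if $C$ is large enough, we may take $w_{j+1}=\lfloor e^{w_j}\rfloor$. Then $w_k\le\ln\theta$ and $\sum_j1/w_j\le1$.

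The prices $\max\{1,X_t\}$ lie in $[1,\theta]$. On them an order-$k$ algorithm with exact predictions earns at most $1+V(\mathcal G^k)\le3$, whereas $\mathsf{OPT}\ge w_0/2$. Hence $c\le6/w_0\le7/\Lambda_{k+1}$. ∎

### C.4 Proof of Theorem 4.3

**(a)** Apply Lemma B.6 with $m=1$, $Z=P^*$ and $K=1+\ln\theta$. By (5), $B/K\le\mathbb E[\mathsf{Base}]$. Hence
$$\mathcal E^2\,\mathsf{OPT}\le(1+\ln K)T+\mathbb E[\mathsf{Base}].$$
With probability $\lambda$, choose between $\mathsf{Thr}_K$ and $\mathsf{Base}$ in the proportions $(1+\ln K):1$. Otherwise run $\mathsf{Base}$. Both guarantees follow.

**(b)** We first build markets in which the ratio of price to ideal prediction is prescribed. We then hide one unusually good step inside the permitted error.

*Parameters.* Fix $\delta\in(0,1)$ and let $\theta$ be large. Put
$$K=\Big\lfloor\frac{\ln\theta}{(\ln\ln\theta)^3}\Big\rfloor,\qquad Q=\Big\lceil\frac1{\delta\mathcal E_0^2}\Big\rceil,\qquad a_j=\frac{(1+\delta)^j}{\delta K}.$$
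Let $H$ be the largest integer with $a_H\le\delta^2/(4Q)$. Since $Q=(\ln\theta)^{o(1)}$, we have $H\ln(1+\delta)\sim\ln\ln\theta$. Put
$$n=2+QH+\lceil2K\ln K\rceil,\qquad\sigma=\theta(2K)^{-n}.$$
Then $n\ln(2K)=o(\ln\theta)$, so $\ln\sigma\sim\ln\theta$.

*Markets with prescribed ratios.* Let $\rho_1=1/K$, $\rho_n=1$, and $\rho_t\in[1/K,1)$ for the other steps. After the prefix of Lemma C.1 ending at $\sigma$, run $n$ further steps.

The market is *alive* at step $1$. While it is alive, the price at step $t$ is $p_t=\sigma(2K)^t$. It stays alive for the next step with probability
$$\beta_t=\frac{1/\rho_t-1}{2K/\rho_{t+1}-1}\in(0,\tfrac12].$$
Once it has died, all prices equal $1$. The filtration is the one generated by the prices.

The choice of $\beta_t$ gives
$$(1-\beta_t)p_t+\beta_tp_{t+1}/\rho_{t+1}=p_t/\rho_t.$$
By backward induction, the ideal prediction of $P^*$ is $p_t/\rho_t$ whenever the market is alive at $t$.

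Put $u_t=\mathbb P(\text{alive at }t)\,p_t/\rho_t$. Selling at step $t$ when the market is alive contributes $\rho_tu_t$ in expectation. The last identity gives $u_t-u_{t+1}=(1-\beta_t)\rho_tu_t$, and so
$$1-\rho_t\le u_{t+1}/u_t\le1-\rho_t/2.\tag{7}$$
The ideal prediction on the prefix is $u_1=2K^2\sigma$, whatever the later ratios are.

*A random choice of market.* Draw $J\in[H]$ with $\mathbb P(J\ge j)=a_1/a_j$. After step $1$, place $J$ blocks of $Q$ steps each. In block $j$, set $\rho_t=a_j$, with one exception: at one uniformly random step of block $J$, set $\rho_t=a_J/\mathcal E_0^2$. The remaining steps form the *tail*, where $\rho_t=1/K$ except at the last step.

While the market is alive in block $j$, predict $Y_t=\mathcal E_0p_t/a_j$. Predict exactly everywhere else. Then $\mathcal E\ge\mathcal E_0$, and the predictions do not reveal the exceptional step.

The sum of the ratios before the tail is at most
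$$\frac1K+\frac{2Qa_H}\delta+\frac{a_H}{\mathcal E_0^2}\le\delta.$$
In particular, all these ratios lie in $[1/K,1)$. By (7), we have $u_t\ge(1-\delta)u_1$ throughout the blocks, and $u_n\le u_1/K$. Thus step $1$ and every step of the tail satisfy $\rho_tu_t\le u_1/K\le\delta a_1u_1$.

*The optimal seller.* This seller knows the market and can sell at the exceptional step. We have
$$\mathbb Ea_J=a_1\Big(1+\frac{(H-1)\delta}{1+\delta}\Big)\ge\frac{a_1H\delta}{1+\delta}.$$
The average of $\mathsf{OPT}$ over the choice of market is therefore at least
$$(1-\delta)u_1\frac{\mathbb Ea_J}{\mathcal E_0^2}\ \ge\ a_1u_1\Big(\frac{1-\delta}{1+\delta}-o(1)\Big)\frac{\ln\ln\theta}{\mathcal E_0^2}.\tag{8}$$

*The algorithm.* It sells in the prefix with a probability $x\ge r\ln\theta-o(1)$ that is the same for all these markets. Fix coins for which it does not, and consider its behaviour when $J=H$ and the market stays alive.

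Suppose that it sells at some step of block $j$. Then it sells at that same step, if the market is still alive, whenever $J\ge j$. When $J<j$, it can sell at a live price only in the tail. Its average expected payoff is thus at most
$$1+\frac{u_1}K+\mathbb P(J\ge j)\,a_ju_1\Big(1+\frac1{Q\mathcal E_0^2}\Big)\le1+(1+2\delta)a_1u_1.$$
The same bound holds if it sells at step $1$ or passes all the blocks. Since $1\le\sigma\le\delta a_1u_1$, averaging over the coins gives a payoff of at most
$$a_1u_1(1-x+3\delta).$$

The assumed guarantee holds in each of these markets, and hence on average. Comparing with (8), we obtain
$$r\ln\theta+\Big(\frac{1-\delta}{1+\delta}-o(1)\Big)c_0\,\mathcal E_0^{-2}\ln\ln\theta\le1+3\delta+o(1).$$
Let $\theta\to\infty$, and then $\delta\to0$. ∎
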